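\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[Almost geodesic cycles in random regular graphs]{Almost geodesic cycles in random regular graphs: a short proof, and sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini, Hoppen, Ofek, Pra{\l}at and Wormald proved that two random vertices of a random $d$-regular graph are a.a.s.\ joined by $d$ paths, any two of which induce a cycle that is geodesic up to an additive error $\log_{d-1}\log_{d-1}n+\omega(n)$. We give a short proof using only first moments and a birthday argument. The same tools show that the error term is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$ and write
\[
b=d-1,\qquad L=\log_b n .
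\]
Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, where $dn$ is even, and let $u,v$ be independent uniformly random vertices. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. Implied constants depend only on $d$. A cycle $C$ in $G$ is \emph{$e$-geodesic} if
\[
d_G(x,y)\ge d_C(x,y)-e\qquad\text{for all vertices $x,y$ of $C$},
\]
and \emph{geodesic} if it is $0$-geodesic. The following is the main theorem of Benjamini, Hoppen, Ofek, Pra{\l}at and Wormald \cite[Theorem 1.1]{BHOPW}, with the bound on the lengths made explicit.

\begin{theorem}\label{main}
Let $\omega=\omega(n)\to\infty$ and $e=\log_bL+\omega$. Then a.a.s.
\begin{itemize}
\item[(i)] $|d_G(u,v)-L|<\omega$;
\item[(ii)] there are $d$ internally disjoint $u$--$v$ paths, each of length less than $L+\omega$, such that the union of any two is an induced $e$-geodesic cycle.
\end{itemize}
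\end{theorem}

\subsection*{Previous work}
Theorem~\ref{main} has been used to study the hyperbolicity of random regular graphs (see \cite{MP,T}), but the only proof I know of is the original one. That proof estimates the sizes of neighbourhoods, and obtains a Poisson law for the meetings of two neighbourhoods by computing all factorial moments. It then bounds the ways in which short $u$--$v$ paths can overlap, studies the midpoints of ``near-geodesics'', and finally reworks that argument for all opposite pairs on a cycle \cite[Lemmas 2.1, 2.3, 3.1, 3.2 and Claims 1, 2]{BHOPW}.

\subsection*{What is new}
The main contribution is the proof of Theorem~\ref{main} in Section~\ref{proof}. It consists of one counting lemma and two independent steps.
\begin{enumerate}
\item \emph{Every} short cycle through $u$ and $v$ is induced and $e$-geodesic. This is a first moment calculation. It therefore does not matter how the paths are found, and near-geodesics are not needed.
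\item There are $d$ short internally disjoint $u$--$v$ paths. We find them in disjoint trees, so there are no overlaps to analyse. The expected size of each tree is close to its largest possible size, so Markov's inequality controls its growth.
\end{enumerate}
Growing neighbourhoods until they meet is a standard idea, used for random regular graphs by Bollob\'as and Fernandez de la Vega \cite{BF}. Conditioning on two paths in order to exclude shortcuts is an idea from \cite{BHOPW}. The proof uses no result of either paper, only the two basic properties of the pairing model recalled below.

In Section~\ref{sharpness}, which is not needed for Theorem~\ref{main}, the same tools show that the error term cannot be improved.

\begin{theorem}\label{sharp}
Let $\omega=\omega(n)\to\infty$ and $e=\log_bL-\omega$. Then a.a.s.\ no $e$-geodesic cycle contains both $u$ and $v$.
\end{theorem}

It is asked in \cite[Section 4]{BHOPW} whether a.a.s.\ almost all pairs of vertices lie on a geodesic cycle. Theorem~\ref{sharp} with $e=0$ and Markov's inequality show that a.a.s.\ only $o(n^2)$ pairs do. I know of no earlier answer to this question.

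\section{Proof of Theorem~\ref{main}}\label{proof}

We use the pairing model \cite{B,W}. Give each vertex $d$ labelled half-edges, and match the $dn$ half-edges uniformly at random. The pairs are the edges of a multigraph, which we also call $G$. We regard paths and cycles as sets of such pairs. The two standard facts we need are these.
\begin{itemize}
\item Given some of the pairs, whether specified in advance or revealed one at a time, the remaining half-edges are matched uniformly.
\item The multigraph is simple with probability tending to $\exp((1-d^2)/4)>0$, and is then a uniform $d$-regular graph. So it suffices to prove a.a.s.\ statements in the pairing model.
\end{itemize}

\begin{lemma}
Let $F$ be a set of disjoint pairs of half-edges, let $x\ne y$ be vertices, and let $|F|+r\le n/2$. Given $F\subseteq G$, the expected number of paths from $x$ to $y$ of length at most $r$ whose last edge is not in $F$ is at most $5b^r/n$.
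\end{lemma}

\begin{proof}
A path of length $t$ from $x$ is determined by its itinerary: one of $d$ exits from $x$, then one of $b$ exits from each subsequent vertex. Fix one of the $db^{t-1}$ itineraries and follow it for $t-1$ steps, revealing pairs as needed. If the partner of the next exit is already known, then the last edge is in $F$ or is a repeated edge, and this itinerary is not counted. Otherwise the partner is uniform among at least $dn-n=bn$ half-edges, at most $d$ of which belong to $y$. So the expectation is at most
\[
\sum_{1\le t\le r}db^{t-1}\cdot\frac d{bn}\le\Big(\frac db\Big)^2\,\frac{2b^r}{n}\le\frac{5b^r}n. \qedhere
\]
\end{proof}

Since $\Prob(u=v)=1/n$, we may fix distinct $u$ and $v$. Decreasing $\omega$ strengthens the theorem, so we may assume $\omega\le\log_bL$. Put
\[
h=\lceil L/2+\omega/8\rceil,\qquad \ell=2h+1,\qquad \lambda=b^\ell/n=\Theta(b^{\omega/4}).
\]
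Then $\ell<L+\omega$ for large $n$. The Lemma with $F=\emptyset$ gives
\begin{equation}\label{lower}
\Prob\big(d_G(u,v)\le L-\omega\big)\le5b^{-\omega}=o(1).
\end{equation}
Call a cycle \emph{short} if it is the union of two $u$--$v$ paths, each of length at most $\ell$. Both parts of the theorem follow from \eqref{lower} and the next two steps.

\subsection*{Step 1: a.a.s.\ every short cycle is induced and $e$-geodesic}
Apply the Lemma to the first path with $F=\emptyset$, and to the second with $F$ equal to the first. This shows that the expected number of short cycles is at most $25\lambda^2$.

Fix a possible short cycle $C$ and condition on $C\subseteq G$. A \emph{shortcut} is a path from a vertex $x$ of $C$ to another vertex $y$ of $C$ whose last edge is not in $C$ and whose length is at most $\max\{1,\,d_C(x,y)-e\}$. A chord is a shortcut. There is also a shortcut whenever $C$ is not $e$-geodesic. Indeed, among the pairs with $d_G(x,y)<d_C(x,y)-e$, choose one with $d_G(x,y)$ least, and take a shortest path from $x$ to $y$. If its last edge $zy$ were in $C$, then $x,z$ would be a closer such pair.

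The cycle has at most $2\ell$ vertices. For each $x$, the distance $d_C(x,y)$ is at most $\ell$ and takes each value at most twice. By the Lemma with $F=C$, the conditional probability of a shortcut is therefore at most
\[
\frac5n\sum_{x\ne y}\big(b+b^{d_C(x,y)-e}\big)
=O\Big(\frac{\ell^2}n+\frac{\ell\, b^{\ell-e}}n\Big)=O(\lambda b^{-\omega}),
\]
where we used $\ell=O(L)$ and $b^{e}=Lb^{\omega}\le L^2$. Summing over $C$, the expected number of short cycles that have a shortcut is $O(\lambda^3b^{-\omega})=O(b^{-\omega/4})=o(1)$.

\subsection*{Step 2: a.a.s.\ there are $d$ internally disjoint $u$--$v$ paths of length $\ell$}
Colour the half-edges at $u$ by $1,\dots,d$ and those at $v$ by $1',\dots,d'$. Run $h$ rounds of breadth-first search, as follows. Initially only $u$ and $v$ are reached. A half-edge is \emph{open} if its vertex has been reached and its partner has not been revealed. In each round, reveal the partners of all half-edges that are open at the start of the round. Each newly reached vertex chooses as its parent one of the open half-edges that led to it. The vertex and its own half-edges take the colour of that parent. Thus each colour forms a tree hanging from $u$ or $v$, and these $2d$ trees are disjoint apart from their roots.

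Fix a colour, and let $X_t$ be its number of open half-edges after round $t$. They all lie at depth $t$. Clearly $X_0=1$ and $X_t\le b^t$. Condition on the first $t<h$ rounds. At most $2db^t$ half-edges are open, and only $O(b^h)=o(n)$ pairs have been revealed. In the next round a given open half-edge produces $b$ new ones of its colour, unless its partner is open, or one of the $b$ other half-edges at its partner's vertex is paired with an open half-edge. These exceptions have total probability $O(b^t/n)$. Hence
\[
\frac{\E X_{t+1}}{b^{t+1}}\ge\frac{\E X_t}{b^t}-O\Big(\frac{b^t}n\Big),
\qquad\text{and so}\qquad
\E\Big[1-\frac{X_h}{b^h}\Big]=O\Big(\frac{b^h}n\Big).
\]
The variable in square brackets is nonnegative. With $M=b^h/2$, Markov's inequality gives
\begin{equation}\label{growth}
\Prob(X_h<M)=O(b^h/n)=o(1).
\end{equation}

Now condition on an outcome of the search in which every colour has at least $M$ open half-edges. Fix $i$, and let $A$ and $B$ be the sets of open half-edges of colours $i$ and $i'$. Reveal partners of half-edges in $A$, one at a time, until a partner lies in $B$. Each trial succeeds with conditional probability at least $M/(dn)$ and uses up at most two members of $A$. So the probability that no edge joins $A$ to $B$ is at most
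\[
\Big(1-\frac M{dn}\Big)^{M/2}\le\exp\Big(-\frac{\lambda}{8db}\Big)=o(1).
\]
Thus a.a.s.\ there is such an edge for each $i=1,\dots,d$. Together with the trees of colours $i$ and $i'$, it gives a $u$--$v$ path of length $2h+1=\ell$. These $d$ paths use different colours, so they are internally disjoint. This proves Theorem~\ref{main}. \qed

\section{The error term is optimal}\label{sharpness}

Here we use one further result, due to Bollob\'as and Fernandez de la Vega \cite{BF}: there is a constant $K=K(d)$ such that a random $d$-regular graph a.a.s.\ has diameter at most $L+\log_bL+K$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Again we may fix $u\ne v$ and assume $\omega\le\log_bL$. An $e$-geodesic cycle of length $m$ satisfies $\lfloor m/2\rfloor\le\operatorname{diam}G+e$. Also, a.a.s.\ $d_G(u,v)\ge L-\omega/2$, by \eqref{lower} with $\omega/2$ in place of $\omega$. So we need only consider cycles whose two $u$--$v$ arcs have length at least $L-\omega/2$, and whose total length is
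\[
m=2L-\omega+j\qquad\text{with}\quad 0\le j\le6\log_bL .
\]
Here $j$ ranges over the values for which $m$ is an integer. We show that, in the pairing model, the expected number of such cycles that are $e$-geodesic is $o(1)$. For a given $j$, both arcs have length at most $L+j$. As in Step~1, the expected number of such cycles of length $m$ is therefore at most $25b^{2j}$.

Fix one possible cycle $C=x_1\cdots x_m$ and condition on $C\subseteq G$. Put $q=\lfloor m/2\rfloor$. Now let $h$ be the largest integer with $2h+1<q-e$, and let $M=b^h/2$. Then
\[
2h=L-\log_bL+\frac{j+\omega}2+O(1),\qquad b^h=n^{1/2+o(1)},\qquad \frac{qM^2}n=\Theta\big(b^{(j+\omega)/2}\big).
\]
Run the search of Step~2 for $h$ rounds, starting with all vertices of $C$ reached, and with a separate colour for each of their half-edges not used by $C$. At most $dmb^t$ half-edges are open after round $t$, and $O(mb^h)=o(n)$ pairs are revealed in all. So the proof of \eqref{growth} gives $\Prob(X_h<M)=O(mb^h/n)$ for each colour. Except with probability $O(m^2b^h/n)=O(n^{-1/3})$, every colour thus ends with at least $M$ open half-edges. Condition on such an outcome.

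For $1\le i\le q$, choose a colour rooted at $x_i$ and a colour rooted at $x_{i+q}$, and let $A_i$ and $B_i$ be their sets of open half-edges. These $2q$ sets are disjoint. An edge between $A_i$ and $B_i$ would give
\[
d_G(x_i,x_{i+q})\le2h+1<d_C(x_i,x_{i+q})-e,
\]
so $C$ would not be $e$-geodesic. As long as there is an $i$ for which fewer than $M/2$ members of $A_i\cup B_i$ have been used, reveal the partner of an unused member of $A_i$. It lies in $B_i$ with conditional probability at least $M/(2dn)$. Each trial uses two half-edges, so there are at least $qM/4$ trials. They all fail with probability at most
\[
\exp\Big(-\frac{qM^2}{8dn}\Big)=O\big(b^{-3j-3\omega}\big),
\]
since $\exp(-z)=O(z^{-6})$ for $z>0$. The expected number of $e$-geodesic cycles under consideration is therefore at most
\[
\sum_j25b^{2j}\cdot O\big(n^{-1/3}+b^{-3j-3\omega}\big)=O\big(L^{12}n^{-1/3}+b^{-3\omega}\big)=o(1). \qedhere
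\]
\end{proof}

\end{document}
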